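\documentclass{article}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\medskip\noindent{\bf #1. }}{\hfill$\square$\medskip}

\def\R{{\mathbb R}}
\def\one{{\mathbf 1}}
\def\eps{\varepsilon}
\def\E{{\sf E}}
\def\Var{{\sf Var}}
\def\bP{{\mathbf P}}
\def\bE{{\mathbf E}}
\def\kk{{\sf k}}
\def\dist{{\rm dist}}
\def\DD{{\cal D}}\def\GG{{\cal G}}\def\HH{{\cal H}}
\def\KK{{\cal K}}\def\VV{{\cal V}}\def\WW{{\cal W}}\def\ZZ{{\cal Z}}
\def\rep{\rightsquigarrow}

\title{Exact rates of convergence of randomly grown graph sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Borgs, Chayes, Lov\'asz, S\'os and Vesztergombi proved that uniform,
ranked and prefix attachment graphs converge almost surely, and found
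their limits. We determine the cut distance of these graphs from their
limits up to a factor $1+o(1)$. With probability $1$ it is asymptotic to
a positive constant times $n^{-1/2}$ in the first two models, and to a
positive constant times $(\ln n/n)^{1/2}$ in the third. We also
characterize the functions that are limits of growing graphs labeled in
the order of birth.
\end{abstract}

\section{Introduction}

Borgs, Chayes, Lov\'asz, S\'os and Vesztergombi \cite{BCLSV} studied
three rules for growing a dense simple graph: uniform, ranked and prefix
attachment. They showed that the resulting sequences $G_n^{\rm ua}$,
$G_n^{\rm ra}$ and $G_n^{\rm pfx}$ converge with probability $1$, to
$1-\max(x,y)$, to $1-xy$, and to a $0$-$1$ valued graphon $W^{\rm pfx}$,
respectively. For the first model they noted that the Chernoff--Hoeffding
bound gives an upper estimate on the rate. Further growth rules were
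treated by Janson and Severini \cite{JS}. Rates have been studied for
$W$-random graphs, where the worst-case order is $(\ln n)^{-1/2}$
\cite{Lov,KV}, and for preferential attachment multigraphs \cite{BK}. We
know of no earlier rate for prefix attachment, and of no asymptotic
formula in any of the three models.

Our goal is to prove such formulas. There are constants
$\kappa_{\rm ua},\kappa_{\rm ra},\kappa_{\rm pfx}\in(0,\infty)$ such
that, with probability $1$,
\begin{gather*}
\sqrt n\,\delta_\square\bigl(G_n^{\rm ua},1-\max(x,y)\bigr)\to\kappa_{\rm ua},
\qquad
\sqrt n\,\delta_\square\bigl(G_n^{\rm ra},1-xy\bigr)\to\kappa_{\rm ra},\\
\sqrt{\frac n{\ln n}}\;\delta_\square\bigl(G_n^{\rm pfx},W^{\rm pfx}\bigr)
\to\kappa_{\rm pfx}
\end{gather*}
(Theorems \ref{THM:IND} and \ref{THM:PFX}). So prefix attachment, which
uses the fewest random bits, converges the most slowly. The constants are
described by variational problems; we do not have closed forms for them.
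In the last section we replace the monotonicity hypothesis in the general
construction of \cite{BCLSV} by a necessary and sufficient condition.

The distance $\delta_\square$ is a minimum over all overlays of a maximum
over all cuts, and most of the work goes into the minimum. For the first
two models we reduce the problem to the ground state energy of a spin
glass, whose convergence follows from a recent theorem of Ho \cite{Ho}.
For the third, an overlay is a transport plan in the plane, and the
logarithm is that of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}. Here we
use the method by which Armegioiu, Goldman, Grotto and Trevisan
\cite{AGGT} found the constant in the planar matching problem. Their
results do not apply directly, since the cut distance is not an integral
of a cost over the individual moves, and we prove what we need.

\section{Preliminaries}

Throughout, $c$ and $C$ denote positive constants independent of $n$,
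which may change from line to line.

\subsection{Distance of graphs}

Let $\WW_0$ be the set of symmetric measurable functions
$[0,1]^2\to[0,1]$. We allow graphons on other probability spaces too, and
identify a graph $G$ with its stepfunction $W_G\in\WW_0$. The {\it cut
norm} of a kernel $U$ is the supremum of $|\iint s(x)t(x')U(x,x')|$ over
measurable {\it test functions} $0\le s,t\le1$.

Given two graphons $U$ and $W$, let $(x,y)$ be a coupling of their
underlying measures, and let $(x',y')$ be an independent copy. The {\it
cost} of the coupling is the cut norm of $U(x,x')-W(y,y')$. The {\it cut
distance} $\delta_\square(U,W)$ is the infimum of the costs, and the {\it
edit distance} $\delta_1$ is defined likewise from the $L_1$-norm. These
agree with the definitions by measure preserving bijections \cite{Jan}.
We write $\bP,\bE$ for probability and expectation in a coupling, and
keep $\E$ for the randomness of the graph. If a coupling has cost
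$\delta$, then for every test function $t$ of $(x',y')$,
\begin{equation}\label{EQ:ROW}
\bE\bigl|\bE'[\,t\cdot(U(x,x')-W(y,y'))]\bigr|\le2\delta .
\end{equation}

The following bound is essentially known (cf.\ \cite[Remark 10.8]{Jan}).

\begin{lemma}\label{LEM:LOW}
For every graph $G$ on $n$ nodes and every $W\in\WW_0$,
$\delta_\square(G,W)\ge(32n)^{-1/2}\int\min(W,1-W)$.
\end{lemma}

\begin{proof}
Average a rearrangement of $W$ over the $n^2$ pixels of $W_G$. This does
not increase its distance from $W_G$ in the cut norm. It preserves the
$L_1$-distance, which is at least $\int\min(W,1-W)$. By Khintchine's
inequality, for every $n\times n$ matrix $A$ there are $\pm1$ vectors
$s,t$ with $s\cdot At\ge(2n)^{-1/2}\sum|A_{ij}|$. Passing to $0$-$1$
vectors loses a factor of at most $4$.
\end{proof}

\subsection{Graphs with independent edges}

Let $G_n$ be a random graph on $\{1,\dots,n\}$ with independent edges.
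Put
\[
P_n=\E W_{G_n},\qquad N_n=\sqrt n\,(W_{G_n}-P_n).
\]
By the standard bounds on norms of random matrices, the operator norm of
$N_n$ has bounded second moment, and is at most $C$ except with
exponentially small probability. The same holds for Gaussian entries of
bounded variance. If two such graphs are generated from the same uniform
random variables, then Bernstein's inequality and a union bound over the
$4^n$ pairs of sets of nodes give
\begin{equation}\label{EQ:COUPLE}
\E\|N_n-N_n'\|_\square\le C\|P_n-P_n'\|_1^{1/2}+Cn^{-1/2}.
\end{equation}

\subsection{Ground states}

We quote a special case of \cite[Theorem 1.1]{Ho}. A formula for the limit
was given by Chen, Ho and Issa \cite[Theorem 1.1]{CHI}.

\begin{theorem}\label{THM:HO}
Let $\Sigma\subset\R^m$ be finite, and let $\xi$ be a polynomial on
$\R^{m\times m}$ with $\xi(0)=0$. For every $N$, let $H_N$ be a centered
Gaussian process on $\R^{m\times N}$ with
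$\E H_N(\sigma)H_N(\tau)=N\xi(\sigma\tau^\top/N)$. Then for every
$\beta\ge0$,
\[
\frac1N\E\ln\sum_{\sigma\in\Sigma^N}
\exp\Bigl(\beta H_N(\sigma)-\frac{\beta^2}2\Var H_N(\sigma)\Bigr)
\]
converges as $N\to\infty$.
\end{theorem}

If the variance is constant on $\Sigma^N$, it follows by letting
$\beta\to\infty$ that $N^{-1}\E\max_{\Sigma^N}H_N$ converges. We use
this only in Lemma \ref{LEM:BLOCK}(b).

\section{Convergent graph sequences and their rates}

\subsection{Growing uniform and ranked attachment graphs}

In uniform attachment, step $n$ adds a node and then joins each
nonadjacent pair with probability $1/n$. In ranked attachment, the new
node is first joined to node $i$ with probability $1-i/n$, and then each
nonadjacent pair is joined with probability $2/n$. In both models the
edges are independent. As computed in \cite{BCLSV}, the edge $ij$ has
probability $W(i/n,j/n)+O(1/n)$, where $W=1-\max(x,y)$ and $W=1-xy$,
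respectively. The degree functions $d(x)=\int W(x,y)\,dy$ are $(1-x^2)/2$
and $1-x/2$. So both models are covered by the next theorem.

To see what the constant should be, move each point $x$ to
$x+v(x)/\sqrt n$. If $W$ is Lipschitz (and extended to the plane as such),
then by Rademacher's theorem and dominated convergence
\begin{equation}\label{EQ:TAYLOR}
\iint\sup_{|v|,|v'|\le M}\Bigl|\sqrt n\Bigl(W\bigl(x+\tfrac v{\sqrt n},
x'+\tfrac{v'}{\sqrt n}\bigr)-W(x,x')\Bigr)-vD(x,x')-v'D(x',x)\Bigr|\to0,
\end{equation}
where $D=\partial_1W$. Thus the move can cancel a part of the noise $N_n$
of the form
\[
\Lambda v(x,x')=v(x)D(x,x')+v(x')D(x',x).
\]

\begin{theorem}\label{THM:IND}
Let $W\in\WW_0$ be Lipschitz and monotone decreasing in each variable,
with $d'<0$ almost everywhere. Suppose that each $G_n$ has independent
edges and that $\|P_n-W\|_1=o(n^{-1/2})$. Then the limits
\[
\kappa_M=\lim_{n\to\infty}\E\inf_{|v|\le M}\|N_n-\Lambda v\|_\square,
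\qquad \kappa=\lim_{M\to\infty}\kappa_M
\]
exist and depend only on $W$. We have $0<\kappa<\infty$, and
$\sqrt n\,\delta_\square(G_n,W)\to\kappa$ with probability $1$.
\end{theorem}

We first treat a block model. Fix $M$ and $q$, split the nodes into $q$
consecutive blocks of size $n/q+O(1)$, and replace $W$ and $D$ by their
averages over the $q\times q$ grid. This gives numbers $w_{ij},D_{ij}$
that depend only on the blocks of $i$ and $j$. Let $A$ be the centered
adjacency matrix of the random graph with edge probabilities $w_{ij}$. For
a compact convex set $\VV\subseteq[-M,M]^n$, put
\[
\Phi(\VV)=\min_{v\in\VV}\ \max_{\epsilon=\pm1,\ s,t\in\{0,1\}^n}
\epsilon\Bigl(\frac{s\cdot At}{n^{3/2}}-\frac{v\cdot z(s,t)}n\Bigr),
\quad z_i(s,t)=\frac1n\sum_jD_{ij}(s_it_j+t_is_j).
\]
The inner maximum is the cut norm of the kernel $N_n'-\Lambda'v$ of the
block model. Nothing is gained by allowing measurable $v$, since averaging
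over pixels contracts the cut norm. By \eqref{EQ:COUPLE},
\begin{equation}\label{EQ:BLOCK}
\lim_{q\to\infty}\limsup_{n\to\infty}\E\sup_{|v|\le M}
\|(N_n-\Lambda v)-(N_n'-\Lambda'v)\|_\square=0.
\end{equation}

\begin{lemma}\label{LEM:BLOCK}
{\rm(a)} Replace $A_{ij}$ by $(w_{ij}(1-w_{ij})/2)^{1/2}(g_{ij}+g_{ji})$,
where the $g_{ij}$ are independent standard Gaussians. Then $\E\Phi(\VV)$
changes by $o(1)$, uniformly in $\VV$.

\smallskip
{\rm(b)} The sequence $\E\Phi([-M,M]^n)$ converges.
\end{lemma}

\begin{proof}
For a $k$-tuple $\chi=(\epsilon_l,s^l,t^l)_{l\le k}$, let $H(\chi)$ and
$z(\chi)$ be the averages over $l$ of $\epsilon_ln^{-3/2}s^l\cdot At^l$
and of $\epsilon_lz(s^l,t^l)$. Put
\[
\Gamma=\max_\chi\Bigl(H(\chi)-\frac1n\max_{v\in\VV}v\cdot z(\chi)\Bigr).
\]
By the Minimax Theorem, $\Phi(\VV)$ is the same maximum taken over all
probability distributions on triples $(\epsilon,s,t)$. Take $k$
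independent samples from an optimal distribution. The $z_i$ are bounded,
so each is estimated with expected error $O(k^{-1/2})$. Hence
$\Gamma\le\Phi(\VV)\le\Gamma+Ck^{-1/2}$, and it suffices to prove both
assertions for $\Gamma$, with $k$ fixed.

(a) We use Lindeberg's method, as in \cite{Cha}. The diagonal of $A$
contributes $O(n^{-1/2})$. The quantity $\Gamma$ is the maximum of
$e^{O(n)}$ affine functions of the $A_{ij}$, with coefficients
$O(n^{-3/2})$. Replacing the maximum by
$\beta^{-1}\ln\sum\exp(\beta\,\cdot)$ with $\beta=n^{9/8}$ changes it by
$O(n^{-1/8})$. The new function has third derivatives
$O(\beta^2n^{-9/2})$. So exchanging the entries one at a time changes its
expectation by $O(n^2\beta^2n^{-9/2})=o(1)$.

(b) Take $A$ Gaussian. Since $\Var H=O(1/n)$, every maximum below is
concentrated, and we may fix the signs $\epsilon_l$. View $\chi$ as a
coloring of the nodes by $\{0,1\}^{2k}$. Its {\it profile} lists the
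frequencies of the colors in each block. The subtracted term
$\frac Mn\sum_i|z_i(\chi)|$ is, up to $o(1)$, a fixed continuous function
of the profile. Recoloring $\eta n$ nodes changes $H$ by at most
\begin{equation}\label{EQ:RECOLOR}
2\sqrt\eta\,\|A\|/\sqrt n .
\end{equation}
Using a finite net of profiles, it therefore suffices to show that
$\E\max H$ converges when the maximum is over colorings with a fixed
rational profile (rounded if necessary).

Let $\ell$ be a multiple of the denominators of the profile. Deleting
$O(1)$ nodes, we may assume that $n=q\ell N$ and split each block into $N$
groups of $\ell$ nodes. Call a coloring {\it balanced} if every group has
exactly the frequencies prescribed for its block. (A similar balancing
occurs in \cite{Ho}.) By symmetry, a maximizing coloring, with ties broken
at random, is uniformly distributed among the colorings with the given
profile. So it can be balanced by recoloring $O(\ell^{-1/2}n)$ nodes in
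expectation. By \eqref{EQ:RECOLOR} and Cauchy--Schwarz, restricting to
balanced colorings changes $\E\max H$ by $O(\ell^{-1/4})$, uniformly in
$N$.

Now collect the colors of the $i$-th groups of all blocks into one vector
$\sigma_i\in\R^{2kq\ell}$. The balanced colorings form a set $\Sigma^N$.
The formula for $H$ makes sense for real vectors, and
\[
\E(s\cdot At)(s'\cdot At')=
\sum_{i,j}w_{ij}(1-w_{ij})(s_is_i't_jt_j'+s_it_i't_js_j').
\]
Hence $nH$ has covariance $N\xi(\sigma\tau^\top/N)$ for a quadratic form
$\xi$ independent of $N$, and its variance is constant on $\Sigma^N$. By
Theorem \ref{THM:HO}, the expected balanced maximum converges. Letting
$\ell\to\infty$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:IND}]
By Lemma \ref{LEM:BLOCK}(b) and \eqref{EQ:BLOCK}, $\kappa_M$ exists, is
finite, and depends only on $W$ and $M$. It decreases in $M$, so $\kappa$
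exists. One edge changes $\delta_\square(G_n,W)$ by at most $2/n^2$. By
McDiarmid's inequality and the Borel--Cantelli Lemma, it is enough to
show that $\sqrt n\,\E\delta_\square(G_n,W)\to\kappa$. Positivity then
follows from Lemma \ref{LEM:LOW}.

\smallskip\noindent{\it Upper bound.}
We need a displacement that nearly preserves the measure. In the block
model, let $\VV_m$ be the set of $v\in[-M,M]^n$ with block averages
$m\in[-M,M]^q$. The function $m\mapsto\Phi(\VV_m)$ is convex and
$C$-Lipschitz, and each of its values is concentrated by McDiarmid's
inequality. By Lemma \ref{LEM:BLOCK}(a), its expectation is even up to
$o(1)$. Hence
\[
\E\Phi([-M,M]^n)=\min_m\E\Phi(\VV_m)+o(1)=\E\Phi(\VV_0)+o(1).
\]
Let $v$ be the minimizer in $\VV_0$ of least Euclidean norm, viewed as a
stepfunction. Given its multiset of values in a block, these values come
in uniformly random order.

Let $\lambda$ be the distribution of $x+v(x)/\sqrt n$ for uniform $x$. If
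$\tau\in[0,1]$ is farther than $2M/\sqrt n$ from the endpoints of the
blocks, then
\[
\lambda(-\infty,\tau]-\tau=
\int\bigl(\one\{x+v(x)/\sqrt n\le\tau\}-\one\{x\le\tau\}\bigr)\,dx
\]
has mean $0$, because the block average of $v$ is $0$. It is a sum of
$O(\sqrt n)$ terms of size at most $1/n$, each depending on one $v_i$,
with conditional covariances $O(n^{-3})$. So its variance is
$O(n^{-3/2})$. For the other $\tau$ the difference of the distribution
functions is $O(n^{-1/2})$. Thus the expected $L_1$ transport distance of
$\lambda$ from the uniform measure is $O(n^{-3/4})$.

We obtain a coupling of two uniform variables $x,y$ with
$\E\,\bE|y-x-v(x)/\sqrt n|=o(n^{-1/2})$. By \eqref{EQ:TAYLOR}, its
expected cost is at most $n^{-1/2}(\E\|N_n-\Lambda v\|_\square+o(1))$. Now
use \eqref{EQ:BLOCK}, and let $M\to\infty$.

\smallskip\noindent{\it Lower bound.}
We may assume that $N_n$ has operator norm at most $C$. Take a coupling
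$(x,y)$ of $G_n$ and $W$ with cost
$\delta\le\delta_\square(G_n,W)+1/n\le C/\sqrt n$. By \eqref{EQ:ROW},
$\bE|d(x)-d(y)|\le C/\sqrt n$. Since $d$ is monotone and $d'<0$ almost
everywhere, $\inf_{y\ne x}|d(y)-d(x)|/|y-x|$ is positive for almost all
$x$. So the event $S=\{|y-x|\le M/\sqrt n\}$ has probability at least
$1-\eta_M$, where $\eta_M$ does not depend on $n$ and tends to $0$ as
$M\to\infty$. Put
\[
\alpha(x)=\bP(S\mid x),\qquad v(x)=\sqrt n\,\bE[(y-x)\one_S\mid x].
\]
Then $|v|\le M$, and $\int|vd'|\le C+o(1)$ with $C$ independent of $M$.

Fix $k$. Choose $1=c_0>c_1>\dots>c_k>0$ so that the sets
$E_i=\{|d'|<c_i\}$ have measure at most $c_{i-1}/k$ for $i\ge1$. For some
$i\ge1$ we have $\int_{E_{i-1}\setminus E_i}|vd'|\le C/k$. Remove the
event $x\in E_i$ from $S$, so that $\alpha$ and $v$ now vanish on $E_i$.
Then $\|1-\alpha\|_1\le1/k+\eta_M$. Monotonicity gives
$\int|D(x,x')|\,dx'=|d'(x)|$, and therefore
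\[
\iint|v(x)D(x,x')|(1-\alpha(x'))\le\frac Ck+\frac Ck+\frac{C\eta_M}{c_k}.
\]
The three terms come from $x'\in E_i$, $x\in E_{i-1}$; from $x'\in E_i$,
$x\notin E_{i-1}$; and from $x'\notin E_i$.

Test the coupling with $s(x)\one_S$ and $t(x')\one_{S'}$. By
\eqref{EQ:TAYLOR}, $\sqrt n\,\delta+o(1)$ is at least the cut norm of
\[
\alpha(x)\alpha(x')N_n(x,x')-v(x)D(x,x')\alpha(x')-v(x')D(x',x)\alpha(x).
\]
Replacing $\alpha$ by $1$, we get
\[
\sqrt n\,\delta\ge\|N_n-\Lambda v\|_\square
-C\sqrt{1/k+\eta_M}-C\eta_M/c_k-o(1).
\]
Take expectations, and let $n$, $M$ and $k$ tend to infinity in this
order.
\end{proof}

\subsection{Growing prefix attachment graphs}

Here node $j$ chooses $z_j\in\{1,\dots,j\}$ uniformly and is joined to
$1,\dots,z_j-1$. The limit found in \cite{BCLSV} lives on $[0,1]^2$, and
joins $(x,y)$ to $(x',y')$ if $x<x'y'$ or $x'<xy$. Putting $a=xy$ and
$b=x$, we can describe it as the graphon
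\[
W(p,p')=\one\{b<a'\}+\one\{b'<a\}
\]
on the triangle $T=\{p=(a,b):0<a<b<1\}$, with the measure $\mu$ of density
$1/b$. So points are intervals, and disjoint intervals are adjacent (cf.\
\cite{DHJ}). Put
\[
r=\sqrt{\ln n/n}.
\]

\begin{theorem}\label{THM:PFX}
With probability $1$,
$\delta_\square(G_n^{\rm pfx},W^{\rm pfx})/r\to\kappa_{\rm pfx}$, where
$\kappa_{\rm pfx}\in(0,\infty)$ is given by \eqref{EQ:KAPPA} below.
Furthermore, $\delta_1(G_n^{\rm pfx},W^{\rm pfx})=\Theta(r)$ with
probability $1$.
\end{theorem}

We first show that a good overlay moves points by $O(r)$. Then we define
the limiting problem for the displacement, relate it to the graph, and
prove the two bounds.

\subsubsection*{Good overlays have small displacement}

Let $x_j$ be uniform in $(j-1,j)$ and $u_j$ uniform in $(0,1)$, all
independent, and take $z_j=\lceil ju_j\rceil$. Let $\mu_n$ be the
empirical measure of the independent points $p_j=(u_jx_j,x_j)/n$,
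$j\le n$. Then $\E\mu_n=\mu$. For $i<j$, adjacency in $G_n^{\rm pfx}$
agrees with $W(p_i,p_j)$ unless $|i-ju_j|\le1$. So, with an error $O(1/n)$
in $\delta_1$, we may replace $G_n^{\rm pfx}$ by $W$ on $(T,\mu_n)$. We
write a coupling of $\mu$ and $\mu_n$ as $\omega=(p,\hat p)$, and put
$\Delta=\hat p-p$.

Let $\DD_n$ be the supremum of $|\mu_n(I)-\mu(I)|$ over axis-parallel
rectangles $I$. Then
\begin{equation}\label{EQ:DISC}
\DD_n=o(r)\qquad\text{with probability $1$ and in expectation.}
\end{equation}
Indeed, the Vapnik--Chervonenkis bound $\E\DD_n=O(n^{-1/2})$ and
McDiarmid's inequality give $\E(n\DD_n)^4\le Cn^2$. The class of
rectangles is invariant under scaling, so $n\DD_n$ is a submartingale. By
Doob's inequality, $\max_{n\le2^k}n\DD_n>\eta\sqrt{k2^k}$ has probability
$O(\eta^{-4}k^{-2})$, which is summable.

\begin{lemma}\label{LEM:RIGID}
For every compact $K\subset T$ there is a $C_K$ such that every coupling
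of cost $\delta$ satisfies
$\bE\bigl[|\Delta|;\ p\in K\text{ or }\hat p\in K\bigr]\le
C_K(\delta+\DD_n)$.
\end{lemma}

\begin{proof}
The degree of $p$ is $d(p)=a+R(b)$, where $R(b)=1-b+b\ln b$. Put
$f_k(p)=\int W(p,q)d(q)^k\,d\mu(q)$. We claim that
\begin{equation}\label{EQ:FK}
\bE|f_k(p)-f_k(\hat p)|\le C_k(\delta+\DD_n).
\end{equation}
The function $d^k$ is a sum of products of bounded monotone functions of
$a$ and of $b$. So replacing $\mu$ by $\mu_n$ in the definition changes
$f_k$ by $O(\DD_n)$. For $k=0$ the claim now follows from \eqref{EQ:ROW}.
For $k>0$, apply \eqref{EQ:ROW} with $t=d(p')^k$, and use the case $k=0$
to replace $d(p')$ by $d(\hat p')$.

The $f_k$ separate each point of $T$ from every other point of the
closure $\overline T$. Suppose that they agree at two such points. These
have the same degree, which is less than $1$, so we can write them as
$(a_1,b_1)$ and $(a_2,b_2)$ with $a_1<a_2<1$ and $b_1<b_2$. Equality of
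all moments means that $d$ has the same distribution on the sets
$\{a_1<b<a_2\}$ and $\{b_1<a<b_2\}$. On the first set the infimum of $d$
is at $(0,a_2)$, and the points where $d$ is within $x$ of it have measure
$\Theta(x^2)$. On the second set it is at $(b_1,1)$, and the corresponding
measure is $\Theta(x^{3/2})$, since $R(b)\sim(1-b)^2/2$. This is a
contradiction.

Moreover, the gradients of the $f_k$ span $\R^2$ at every point of $T$.
Indeed,
\[
\partial_af_k=\frac1a\int_0^a(\tau+R(a))^k\,d\tau,\qquad
-\partial_bf_k=\int_b^1(b+R(\tau))^k\,\frac{d\tau}\tau
\]
are the moments of two nonzero measures. The first has a bounded density
and the second does not, so they are not proportional.

By compactness there is a $k_0$ with
$|p-q|\le C\sum_{k\le k_0}|f_k(p)-f_k(q)|$ for all $p\in K$ and
$q\in\overline T$. Now apply \eqref{EQ:FK}.
\end{proof}

The marginals of $\mu$ have densities $-\ln a$ and $1$. To make both
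bounded, we apply the increasing map $\tau\mapsto\tau-\frac12\tau\ln\tau$
to both coordinates, {\it and use the new coordinates from now on}. This
preserves $T$, $W$, $\DD_n$ and Lemma \ref{LEM:RIGID}. Both marginal
densities are now at most $2$. The new density $\rho$ of $\mu$ is smooth
and positive on $T$. It is at most four times the old density at the
corresponding point, so $\int\rho^{3/2}=\int\rho^{1/2}d\mu<\infty$.

\subsubsection*{The constant}

Let $B$ be white noise on $(0,1)\times[0,2\pi)$, with coordinates
$(u,\theta)$ and the filtration given by $u$. It will model the
fluctuation of $\mu_n$ seen from a point, at distance $n^{-u/2}$ and angle
$\theta$. A {\it field} is a measurable function $f$ of $p\in T$ and $B$.
A bar denotes expectation over $B$. We put $\|f\|_1=\int_T\overline{|f|}\,dp$,
and let $\HH$ be the Hilbert space of vector fields with
$\langle V,Y\rangle=\int\overline{V\cdot Y}\,d\mu$. The {\it marginals} of
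$f$ are
\[
m_1f(\tau)=\int\bar f(\tau,b)\rho(\tau,b)\,db,\qquad
m_2f(\tau)=\int\bar f(a,\tau)\rho(a,\tau)\,da .
\]
For fields $0\le s,t\le1$ define
\[
y_t(a,b)=\bigl(m_2t(a),-m_1t(b)\bigr),\qquad Y_{s,t}=sy_t+ty_s,\qquad
F(V)=\sup_{s,t}|\langle V,Y_{s,t}\rangle| .
\]
Here $y_t$ is the gradient of $p\mapsto\int W(p,q)\bar t(q)\,d\mu(q)$, so
$F(V)$ is the first order cost of the displacement $V$. We have
$|Y_{s,t}|\le6$, and hence $F(V)\le6\|\rho V\|_1$.

Let $e_\theta=(\cos\theta,\sin\theta)$, and let $J$ be the rotation by a
right angle. Let $H_0$ be the space of functions
$ce_\theta+g(\theta)Je_\theta$ with $c\in\R$, $g\in L_2$ and $\int g=0$.
Its orthogonal complement in $L_2([0,2\pi);\R^2)$ is $JH_0$. Let
$\GG\subset\HH$ consist of the stochastic integrals
$\int h(p,u,\theta)\,dB$ with $h$ predictable and $h(p,u,\cdot)\in H_0$.
By the martingale representation theorem, the fields with $\bar V=0$ form
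the orthogonal sum $\GG\oplus J\GG$. These two spaces will model gradients
and divergence-free fields; the decomposition is the analogue, in physical
space, of the one in \cite{AGGT}. Set
\begin{equation}\label{EQ:KAPPA}
V^0=-\frac1{\sqrt{8\pi^2\rho}}\int e_\theta\,dB\in\GG,\qquad
\kappa_{\rm pfx}=\inf\{F(V):\ V\in V^0+J\GG\}.
\end{equation}

The letter $U$ will denote a set $\{p\in T:\dist(p,\partial T)>\beta\}$
with $\beta>0$. Define $F_U$ and $\kappa_U$ as above, but allowing only
fields $s,t$ that vanish off $U$.

\begin{lemma}\label{LEM:KAPPA}
We have $0<\kappa_{\rm pfx}<\infty$ and $\sup_U\kappa_U=\kappa_{\rm pfx}$.
\end{lemma}

\begin{proof}
Finiteness is clear. Let $V\in V^0+J\GG$, so that $\bar V=0$, and let
$K\subset T$ be compact with nonempty interior. For all large $U$,
\begin{equation}\label{EQ:COERC}
\|\one_K\rho V\|_1\le C_KF_U(V).
\end{equation}
To see this, take disjoint closed intervals $I_0,I_1,I_2,I_3\subset(0,1)$,
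in this order. If $t$ is the indicator of $I_0\times I_1$, then
$\langle V,ty_s\rangle=0$. On $I_1\times I_2$ the first coordinate of
$y_t$ is at least $c$ and the second is $0$. Choosing $s$ according to the
sign of $V_1$ bounds the norm of $V_1$ on $I_1\times I_2$. The indicator
of $I_2\times I_3$ does the same for $V_2$, and finitely many such
rectangles cover $K$.

Let $Y$ be $\one_K$ times the planar Brownian motion $\int e_\theta\,dB$,
stopped when it hits the unit circle or at $u=1$. Then $Y\in\GG$ and
$|Y|\le1$, and $\langle V,Y\rangle=\langle V^0,Y\rangle\ne0$. With
\eqref{EQ:COERC} this gives $\kappa_{\rm pfx}>0$.

Replacing $s,t$ by $\bar s,\bar t$ off $K$ shows that
$F_U(\one_KV)\le F_U(V)$. Replacing $s$ by $\one_Us$ changes $y_s$ on $K$
by an amount that tends to $0$ uniformly as $U\uparrow T$. So
\eqref{EQ:COERC} gives $F(\one_KV)\le(1+o(1))F_U(V)$ as $U\uparrow T$,
uniformly in $V$. The field $\one_KV+\one_{T\setminus K}V^0$ lies in
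$V^0+J\GG$. Hence
$\kappa_{\rm pfx}\le\sup_U\kappa_U+6\|\one_{T\setminus K}\rho V^0\|_1$,
and we let $K\uparrow T$.
\end{proof}

\subsubsection*{From fields to functions}

Put $L=\frac12\ln n$. Let $h(u,\theta)$ be smooth, periodic in $\theta$,
and compactly supported in $0<u<1$. Define the kernel
$\kk_h(x)=h(u,\theta)/|x|$ for $x=e^{-Lu}e_\theta$, and
\[
Z_n[h]=\sqrt{\frac n{L\rho}}\;\kk_h*(\mu_n-\mu),\qquad B[h]=\int h\,dB.
\]
We take all functions $h$ from a fixed countable family, large enough for
the approximations below. A {\it cylinder field} has the form
$g(p,B[h_1],\dots,B[h_m])$, where $g(p,z)$ is continuous, is $O(1+|z|)$,
and vanishes for $p$ outside a compact subset of $T$. These fields are
dense in the norm $\|.\|_1$. Substituting $Z_n[h_i](p)$ for $B[h_i]$ gives
a function $g_n(p)$.

\begin{lemma}\label{LEM:CYL}
With probability $1$ the following hold.

\smallskip
{\rm(a)} For every cylinder field, $\|g_n-\bar g\|_\square\to0$, where
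functions of $p=(a,b)$ are viewed as kernels on $[0,1]^2$.

\smallskip
{\rm(b)} If $h$ is supported in $u\le u_0<1$, then
$|\nabla Z_n[h]|\le n^{u_0/2+o(1)}$ uniformly on compact subsets of $T$.
\end{lemma}

\begin{proof}
(a) For fixed $p$, $Z_n[h](p)$ is a centered sum of independent terms of
size $O(n^{-c})$. Before centering, the sum of their second moments tends
to $\int h^2$, because $\int\kk_h^2=L\int h^2$. The sum of their squared
means tends to $0$ by Cauchy--Schwarz, since each term is nonzero with
probability $o(1)$, uniformly. The kernels centered at distinct points
eventually have disjoint supports. So, by the Central Limit Theorem, the
values of $Z_n$ at distinct points converge jointly to independent copies
of $B$.

Let $g$ be bounded and Lipschitz, and put $f=g_n-\bar g$. By
Cauchy--Schwarz and dominated convergence,
\[
\E\|f\|_\square^4\le\int\E\,f(a,b)f(a,b')f(a',b)f(a',b')\to0 .
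\]
Moving one point $p_j$ changes $g_n$ by $O(n^{-1/2-c})$ in $L_1$, so
McDiarmid's inequality gives convergence with probability $1$. The
integral of $(|Z_n[h]|-M)_+$ over a compact set is concentrated for the
same reason, and has mean $O(1/M)$. The general case follows by truncation
and approximation from a countable set of functions $g$.

(b) The terms of $\nabla Z_n[h]$ have size $O(n^{u_0-1/2})$ and total
variance $O(n^{u_0})$. Apply Bernstein's inequality on a sufficiently fine
net of polynomial size.
\end{proof}

Let $Q=[-1,2]^2$, and extend fields by $0$ off $T$. We say that functions
$f_n$ on $Q$ {\it represent} an integrable field $f$, and write
$f_n\rep f$, if
\[
\limsup_n\|f_n-g_n\|_{L_1(Q)}\le\|f-g\|_1
\quad\text{for every cylinder field $g$.}
\]
Part (a), applied to $|g-g'|$, gives $\|g_n-g_n'\|_1\to\|g-g'\|_1$. So it
is enough that the left side tends to $0$ along one sequence of cylinder
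fields tending to $f$. The next four facts follow from Lemma \ref{LEM:CYL}
by approximating with bounded smooth cylinder fields.

\begin{itemize}
\item[(R1)] Every integrable field is represented by some sequence (by a
diagonal choice). If $0\le f\le1$ and $f$ vanishes off $U$, the same can
be required of $f_n$.
\item[(R2)] Representation respects sums, and products in which one
sequence is uniformly bounded. It respects composition with a continuous
$\Theta(p,z)$ that is uniformly Lipschitz in $z$ and has $\Theta(p,0)=0$.
\item[(R3)] If $f_n\rep f$, then $\|f_n-\bar f\|_\square\to0$, and the
integral of $|f_n|$ over sets of measure $o(1)$ is $o(1)$. If the $f_n$
vanish off a fixed compact subset of $T$, their marginals tend to those of
$f$ in $L_1$.
\item[(R4)] If $f_n\rep f$, then $\|f_n(\cdot+x)-f_n\|_1\to0$ uniformly
for $|x|\le r\ln^3n$.
\end{itemize}

As in the linearized approach to matching \cite{AST}, we transport $\mu$
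to $\mu_n$ by solving Poisson's equation. Let $\kk_0(x)=x/|x|^2$ and
$j_n=-(2\pi r)^{-1}\kk_0*(\mu_n-\mu)$. For every Lipschitz function $f$
supported in $Q$,
\begin{equation}\label{EQ:FLUX}
\int f\,d(\mu_n-\mu)=r\int\nabla f\cdot j_n\,dp .
\end{equation}

\begin{lemma}\label{LEM:REP}
With probability $1$ the following hold.

\smallskip
{\rm(a)} If $Y\in\GG$ vanishes off $U$, then there are smooth functions
$\phi_n$ vanishing off $U$ with $\|\phi_n\|_\infty\to0$ and
$\nabla\phi_n\rep Y$.

\smallskip
{\rm(b)} $j_n\rep\rho V^0$.
\end{lemma}

\begin{proof}
(a) By linearity, density of elementary integrands, and a diagonal choice,
we may assume that $Y=\alpha B[h]$. Here $\alpha$ is a smooth bounded
cylinder field with bounded derivatives, vanishing off $U$ and built from
functions supported in $u\le u_0$. The function
$h=h_0(u)e_\theta+\partial_\theta h_1(u,\theta)Je_\theta$ has $h_0,h_1$
smooth and compactly supported in $u_1\le u<1$, where $u_1>u_0$. The
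kernel
\[
\kk(e^{-Lu}e_\theta)=-L\int_0^uh_0+h_1(u,\theta)
\]
is smooth, bounded by $CL$, and supported in $|x|\le n^{-u_1/2}$. Its
gradient is $\kk_h-L^{-1}\kk_{h'}$, where $h'=\partial_uh_1\,e_\theta$.
Put $\zeta_n=(n/L\rho)^{1/2}\,\kk*(\mu_n-\mu)$ and
$\phi_n=\alpha_n\zeta_n$. By Bernstein's inequality on a net,
$|\zeta_n|\le n^{-u_1/2+o(1)}$ on $U$. With Lemma \ref{LEM:CYL}(b), this
shows that $\phi_n\to0$ and
\[
\nabla\phi_n=\alpha_nZ_n[h]-L^{-1}\alpha_nZ_n[h']+o(1)
\]
uniformly. The middle term tends to $0$ in $L_1$.

(b) Take smooth cutoffs $0\le\chi(p),\eta(u)\le1$ with compact supports in
$T$ and $(0,1)$. Let $h=\eta e_\theta$ and
$g=-\chi(\rho/8\pi^2)^{1/2}B[h]$. Then
$g_n=-\chi(2\pi r)^{-1}\kk_h*(\mu_n-\mu)$, and $g\to\rho V^0$ as
$\chi,\eta\uparrow1$.

Let $\rho^*$ be the Hardy--Littlewood maximal function of $\rho$. It is
integrable on $Q$, since $\rho\in L_{3/2}$. The part $|x|<n^{-1/2}$ of the
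kernel contributes at most $C\rho^*(p)n^{-1/2}/r$ to
$\E|j_n(p)-g_n(p)|$. The rest has variance at most
\[
\frac C{\ln n}\int_{|x|>n^{-1/2}}(1-\chi(p)\eta(u))^2\,
\frac{\rho(p-x)}{|x|^2}\,dx .
\]
This is $O(\rho^*(p))$, and for $p\notin\partial T$ it tends to
$C\rho(p)\int_0^1(1-\chi(p)\eta)^2du$. By dominated convergence,
$\limsup_n\E\|j_n-g_n\|_1$ tends to $0$ as $\chi,\eta\uparrow1$.

It remains to show that $\|j_n-g_n\|_1$ differs from its mean by $o(1)$
with probability $1$. Split $\kk_0$ by a smooth cutoff into a part
supported in $|x|\le\beta$ and a smooth part. Integrating by parts, the
smooth part contributes $O_\beta(\DD_n/r)$ to $j_n$, which is negligible
by \eqref{EQ:DISC}. Without it, moving one point changes the norm by at
most $C\beta/(nr)$ for large $n$. By McDiarmid's inequality, a deviation
of more than $C\beta$ has probability $O(n^{-2})$. Let $\beta\to0$.
\end{proof}

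We need one more fact. Consider the two grids whose cells have sides
$r/\ln n$ and $r\ln^2n$, in either order. A cell meeting a given compact
subset of $T$ has measure at least $c\ln^2n/n$. So by Chernoff's bound,
with probability $1$,
\begin{equation}\label{EQ:CELL}
\mu_n(I)=(1+o(1))\mu(I)\quad\text{uniformly over these cells $I$.}
\end{equation}
From now on we fix an outcome for which \eqref{EQ:DISC}, \eqref{EQ:CELL}
and the last two lemmas hold. The rest of the proof is deterministic.

\subsubsection*{The upper bound}

Fix $\eps>0$. Choose $Y\in\GG$, vanishing off some $U$, with
$F(V^0+JY)\le\kappa_{\rm pfx}+\eps$. Then choose a smooth bounded cylinder
field $V$, with bounded derivatives, such that
$\|\rho(V-V^0-JY)\|_1\le\eps$. By Lemma \ref{LEM:CYL}(b),
$r\|\nabla V_n\|_\infty\to0$. So for $0\le\lambda\le1$ the map
$\Psi_\lambda(p)=p+\lambda rV_n(p)$ is a diffeomorphism of $T$, and the
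image $\mu^\lambda$ of $\mu$ has density $(1+o(1))\rho$, uniformly. We
compare both $\mu_n$ and $\mu$ with $\mu^1$.

\smallskip\noindent{\it From $\mu^1$ to $\mu_n$.}
Take $\phi_n$ with $\nabla\phi_n\rep\rho Y$. Since $J\nabla\phi_n$ is
divergence-free, it can be added to $j_n$ in \eqref{EQ:FLUX}. Let $f$ be
smooth and supported in $Q$, with $|\nabla f|\le1$. A change of variables
gives
\[
\int f\,d(\mu^1-\mu)=r\int_0^1\!\!\int\nabla f(\Psi_\lambda p)\cdot
V_n(p)\,d\mu\,d\lambda=r\int\nabla f\cdot\rho V_n\,dp+o(r),
\]
uniformly in $f$. Hence
\[
\Bigl|\int f\,d(\mu_n-\mu^1)\Bigr|\le
r\|j_n+J\nabla\phi_n-\rho V_n\|_1+o(r)\le(\eps+o(1))r .
\]
By Kantorovich duality, $\mu^1$ and $\mu_n$ have a coupling with
$\bE|\Delta|\le C\eps r$. In any coupling,
\begin{equation}\label{EQ:SPLIT}
\one\{\hat b<\hat a'\}-\one\{b<a'\}=
\bigl(\one\{\hat b<\hat a'\}-\one\{b<\hat a'\}\bigr)+
\bigl(\one\{b<\hat a'\}-\one\{b<a'\}\bigr).
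\end{equation}
The first term requires $\hat a'$ to lie between $b$ and $\hat b$, and the
second requires $b$ to lie between $a'$ and $\hat a'$. The marginal
densities are bounded, so the edit distance between $W$ on $(T,\mu^1)$ and
$W$ on $(T,\mu_n)$ is at most $C(\bE|\Delta|+\DD_n)\le C\eps r$.

The same argument with $V=Y=0$ shows that
$\delta_1(G_n^{\rm pfx},W^{\rm pfx})=O(r)$.

\smallskip\noindent{\it From $\mu$ to $\mu^1$.}
For continuous test functions $s,t$ with compact support in $T$, put
$s_\lambda=s\circ\Psi_\lambda^{-1}$ and
$t_\lambda=t\circ\Psi_\lambda^{-1}$. Differentiating and changing
variables, we get
\[
\frac d{d\lambda}\iint s(p)t(p')W(\Psi_\lambda p,\Psi_\lambda p')\,d\mu\,d\mu
=r\langle V_n,Y_{s_\lambda,t_\lambda}\rangle+o(r),
\]
uniformly in $s,t,\lambda$. So the coupling $(p,\Psi_1p)$ has cost at most
$r\sup_{s,t}|\langle V_n,Y_{s,t}\rangle|+o(r)$, where $s,t$ are functions
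of $p$ alone.

We claim that this supremum is at most $F(V)+o(1)$. We have
\[
\langle V_n,Y_{s,t}\rangle=\int s\,\bigl[V_n\cdot y_t
+m_1(tV_{n,1})(b)-m_2(tV_{n,2})(a)\bigr]\,d\mu .
\]
Given $t$, the best $s$ is determined by the sign of the bracket. Apart
from $V_n(p)$, the bracket involves only bounded functions of $a$ alone or
of $b$ alone. Round these to multiples of $\eta$, and replace the
indicator of the sign by a continuous approximation. With a loss of
$O(\eta)$, we may thus assume that $s=\Theta_{ij}(V_n)$ on
$A_i\times A_j'$. Here the $\Theta_{ij}$ come from a fixed finite family
of continuous functions, and $\{A_i\}$, $\{A_j'\}$ are partitions of
$[0,1]$ with a bounded number of classes. Next do the same for $t$.

Define fields $s^\circ,t^\circ$ by the same formulas, with $V$ in place of
$V_n$. The partitions depend on $n$, but Lemma \ref{LEM:CYL}(a) is uniform
over product sets. So the marginals of $s,t,sV_n,tV_n$ differ by $o(1)$ in
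$L_1$ from those of $s^\circ,t^\circ,s^\circ V,t^\circ V$. The inner
product is an integral of products of these bounded marginals, and hence
$\langle V_n,Y_{s,t}\rangle=\langle V,Y_{s^\circ,t^\circ}\rangle+o(1)$.
Letting $\eta\to0$ proves the claim.

Since $F(V)\le\kappa_{\rm pfx}+7\eps$, the triangle inequality gives
\begin{equation}\label{EQ:UP}
\limsup_n\delta_\square(G_n^{\rm pfx},W^{\rm pfx})/r\le\kappa_{\rm pfx}.
\end{equation}

\subsubsection*{The lower bound}

Fix $U$ and $\eps>0$. We start with a solution of the dual problem.

\begin{lemma}\label{LEM:DUAL}
There is a bounded $Y\in\GG$ with $\langle V^0,Y\rangle\ge\kappa_U-\eps$,
and there are finitely many fields $0\le s_k,t_k\le1$ with continuous
marginals and weights with $\sum|w_k|\le1$, such that
$|Y-\sum_kw_kY_{s_k,t_k}|\le\eps$ almost everywhere. All these fields
vanish off $U$.
\end{lemma}

\begin{proof}
Let $\KK$ be the closed convex hull in $\HH$ of the fields $\pm Y_{s,t}$,
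where $s,t$ vanish off $U$. By the Hahn--Banach Theorem, some $Y\in\KK$ is
orthogonal to $J\GG$ and has $\langle V^0,Y\rangle=\kappa_U$. Approximate
it in $\HH$ by a finite sum $Y'=\sum w_kY_{s_k,t_k}$ with cylinder fields
$s_k,t_k$. The map $B\mapsto-B$ preserves $\KK$ and $J\GG$, and $V^0$ is
odd. So we may replace $Y$ and $Y'$ by their odd parts. Then both have
mean zero at each $p$, and $Y\in\GG$.

For each $p$, the conditional expectations of $Y-Y'$ form a continuous
martingale starting from $0$. Stop it when its length reaches $\eps$.
Replace $Y$, $s_k$ and $t_k$ by their conditional expectations at this
stopping time. This keeps $Y$ in $\GG$, does not change the marginals, and
gives the uniform bound. By Doob's inequality, the stopping occurs on a
set of measure at most $\|Y-Y'\|_\HH^2/\eps^2$. Since $|Y|\le6$, the inner
product changes by at most $\eps$ if $Y'$ was close enough to $Y$.
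\end{proof}

Write $\sum_kw_kY_{s_k,t_k}=\sum_i\sigma_iy_i$. Here the $\sigma_i$ list
the fields $s_k$ and $t_k$, and the $y_i$ list the corresponding functions
$w_ky_{t_k}$ and $w_ky_{s_k}$. Fix a smooth cutoff $0\le\chi\le1$ with
compact support in $T$ and equal to $1$ on $U$.

\begin{lemma}\label{LEM:TRUNC}
For large $n$ there are Lipschitz functions $\psi_n$ and functions
$0\le\sigma_{i,n}\le1$, vanishing off the support of $\chi$, such that
$\|\psi_n\|_\infty\to0$, $\nabla\psi_n\rep Y$, $\sigma_{i,n}\rep\sigma_i$,
and $|\nabla\psi_n-\sum_i\sigma_{i,n}y_i|\le3\eps$ almost everywhere.
\end{lemma}

\begin{proof}
This is a variant of M\"uller's truncation of gradients \cite{Mu}; a
truncation of this kind is also used in \cite{AGGT}. The convex set
$\ZZ(p)=\{\sum c_iy_i(p):0\le c_i\le1\}$ contains $0$ and is uniformly
continuous in $p$. Let $h_p\ge0$ be its support function. Take $\phi_n$
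from Lemma \ref{LEM:REP}(a). By (R2),
$f_n=(\dist(\nabla\phi_n,\ZZ(p))-\eps)_+$ tends to $0$ in $L_1$. Let $E$
be the set where the maximal function $f_n^*$ is at most
$\|f_n\|_1^{1/2}$. Its complement has measure $o(1)$. For $p,q\in E$ and
large $n$,
\[
\phi_n(p)-\phi_n(q)\le h_q(p-q)+2\eps|p-q| .
\]
This is trivial unless $|p-q|\le\|\phi_n\|_\infty/\eps=o(1)$. In that
case, integrate $\nabla\phi_n$ along the broken line from $q$ to $p$
through $z$. Average over $z$ in the disc of radius $\beta|p-q|$ about the
midpoint. The result is at most
\[
h_q(p-q)+\bigl(\eps+C\beta+o(1)+C_\beta(f_n^*(p)+f_n^*(q))\bigr)|p-q|,
\]
which suffices if $\beta$ is small. Therefore the function
\[
\psi_n(p)=\chi(p)\min\Bigl\{\|\phi_n\|_\infty,\
\inf_{q\in E}\bigl(\phi_n(q)+h_q(p-q)+2\eps|p-q|\bigr)\Bigr\}
\]
equals $\phi_n$ on $E$, and $\|\psi_n\|_\infty\le\|\phi_n\|_\infty$. Only
points $q$ within $o(1)$ of $p$ matter in the infimum, so
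$\dist(\nabla\psi_n,\ZZ(p))\le3\eps$ almost everywhere. By (R3),
$\nabla\psi_n\rep Y$.

Take $\sigma_{i,n}$ from (R1). By (R2), the required inequality fails on a
set of measure $o(1)$. We redefine the $\sigma_{i,n}$ measurably on this
set so that it holds.
\end{proof}

Now take any couplings of $\mu$ and $\mu_n$ with costs
$\delta\le(\kappa_{\rm pfx}+1)r$. Let $K\subset T$ be a compact
neighborhood of the support of $\chi$. Call $\omega$ {\it active} if
$p\in K$ or $\hat p\in K$. By Lemma \ref{LEM:RIGID},
\begin{equation}\label{EQ:ACTIVE}
\bE[|\Delta|;\ \text{active}]\le C_Ur,
\end{equation}
where $C_U$ does not depend on $\eps$.

We would like to use the $\sigma_{i,n}$ as test functions and linearize.
The difficulty is that long moves may be concentrated in thin horizontal
and vertical strips, and there the cost is not linear. So we first smooth
the test functions more strongly near such strips.

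\smallskip\noindent{\it Smoothing.}
Define a measure $\nu$ and a function $e$ on $\R$ by
\[
\nu(I)=\sum_{z\in\{a,b,\hat a,\hat b\}}\bE[|\Delta|;\ \text{active},\ z\in I],
\qquad e=\sum_i\sum_{l=1,2}|m_l\sigma_{i,n}-m_l\sigma_i| .
\]
Then $\nu(\R)\le Cr$, and $\int e\to0$ by (R3). Choose
$\gamma=\gamma_n\to0$ so that $\gamma\ge(\ln n)^{-1/2}$,
$\gamma^3\ge\int e$ and $\gamma^2\ge\|\psi_n\|_\infty$. Put
$\ell=r\ln^3n$. Call an interval $I=[\tau_0-x,\tau_0+x]$ with $x>\ell$
{\it heavy} if $\nu(I)\ge\gamma^4x^2$ or $\int_Ie\ge\gamma x$. Define
\[
X(\tau)=\max\Bigl\{\ell,\ \sup_{I\text{ heavy}}
\bigl(x-\gamma|\tau-\tau_0|\bigr)\Bigr\}.
\]
The function $X$ is $\gamma$-Lipschitz, and $X\le\gamma^2$ for large $n$.
The interval $I=[\tau-2X(\tau),\tau+2X(\tau)]$ cannot be heavy, so
\begin{equation}\label{EQ:LIGHT}
\nu(I)\le4\gamma^4X(\tau)^2,\qquad\int_Ie\le2\gamma X(\tau).
\end{equation}
The set $\{X>\ell\}$ is covered by the heavy intervals dilated by
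$1/\gamma$. A heavy interval has
$x\le\nu(I)/(\gamma^4\ell)+\gamma^{-1}\int_Ie$. So by Vitali's covering
lemma, $\{X>\ell\}$ has measure at most
$C(r/(\gamma^5\ell)+\gamma)=o(1)$.

Put $X(p)=\max(X(a),X(b))$. Let $\vartheta$ be a smooth probability
density supported in the unit disc, and set
$\tilde f(p)=\int f(p+X(p)x)\vartheta(x)\,dx$. We write $\tilde\psi$ and
$\tilde\sigma_i$ for the smoothed $\psi_n$ and $\sigma_{i,n}$. They have
the following properties.

\begin{itemize}
\item[(S1)] $|\nabla\tilde\sigma_i(p)|\le C/X(p)$.
\item[(S2)] $|\nabla\tilde\psi-\sum_i\tilde\sigma_iy_i|\le4\eps$ almost
everywhere, and $\nabla\tilde\psi\rep Y$.
\item[(S3)] The marginals of $\tilde\sigma_i$ tend to those of $\sigma_i$
uniformly.
\end{itemize}

The first follows by differentiating the smoothing kernel. For (S2), note
that $\nabla\tilde\psi$ differs by $O(\gamma)$ from the smoothed
$\nabla\psi_n$. Then use the continuity of the $y_i$, the fact that
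$X(p)=\ell$ off a set of measure $o(1)$, and (R4). For (S3), we have
$X(a,\tau)=X(\tau)$ for all $a$ outside a set of measure $o(1)$. Hence,
uniformly in $\tau$,
\[
m_2\tilde\sigma_i(\tau)=\int m_2\sigma_{i,n}(\tau+X(\tau)x_2)\,
\vartheta(x)\,dx+o(1)=m_2\sigma_i(\tau)+o(1),
\]
by \eqref{EQ:LIGHT}. The same applies to $m_1$.

\smallskip\noindent{\it Linearization.}
Our test functions on the coupling are
\[
\sigma_i^*(\omega)=\one\{|\Delta|\le\gamma\}
\int_0^1\tilde\sigma_i(p+\lambda\Delta)\,d\lambda .
\]
For large $n$ they vanish unless $\omega$ is active.

\begin{lemma}\label{LEM:LIN}
For every $k$,
\[
\bE\bE'\bigl[s_k^*(\omega)t_k^*(\omega')(W(\hat p,\hat p')-W(p,p'))\bigr]
=\bE\bigl[(s_k^*y_{t_k}(p)+t_k^*y_{s_k}(p))\cdot\Delta\bigr]+o(r).
\]
\end{lemma}

\begin{proof}
By \eqref{EQ:SPLIT} and its mirror image, the left side is a sum of four
terms. Up to exchanging $\omega$ and $\omega'$, each involves the event
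$z\in I'$, where $z$ is one of the coordinates $a,b,\hat a,\hat b$ of
$\omega$, and $I'$ is the interval from $a'$ to $\hat a'$ or from $b'$ to
$\hat b'$. The sign of the term depends only on $\omega'$. Let $\sigma$ be
$s_k$ or $t_k$, and let $m\sigma$ be its marginal in the direction of $z$.
We show that
\begin{equation}\label{EQ:KEY}
\bE'\Bigl[\,\Bigl|\bE[\sigma^*;\ z\in I']-\int_{I'}m\sigma\Bigr|;\
\omega'\text{ active}\Bigr]=o(r).
\end{equation}
This suffices. Indeed, the other test function vanishes unless $\omega'$
is active and $|I'|\le\gamma$. Then $\int_{I'}m\sigma$ equals $|I'|$ times
the value of $m\sigma$ at $a'$ or $b'$, up to $o(|\Delta'|)$. The four
terms so obtained are those on the right side of the lemma.

Let $q\in\{p,\hat p\}$ be the point of which $z$ is a coordinate.
Uniformly over all intervals $I$,
\[
\bE[\tilde\sigma(q);\ z\in I]=\int_Im\sigma+o(|I|+r).
\]
For $q=p$ this is (S3). For $q=\hat p$, fill the strip $\{z\in I\}$ with
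the grid cells of \eqref{EQ:CELL} whose long sides are parallel to it. By
(S1), $\tilde\sigma$ varies by $O(1/\ln n)$ on each cell. What is left
over lies in two strips of width $r/\ln n$, which have measure $o(r)$
under both $\mu$ and $\mu_n$, by \eqref{EQ:DISC}. So \eqref{EQ:KEY} holds
with $\tilde\sigma(q)$ in place of $\sigma^*$, by \eqref{EQ:ACTIVE}.

Call $\omega$ {\it long} if it is active and $|\Delta|>\gamma X(z)$. If
$\omega$ is not long, then $|\sigma^*-\tilde\sigma(q)|\le C\gamma$ by
(S1). Since $\bP(z\in I')\le2|I'|+\DD_n$, these $\omega$ contribute
$o(r)$. It remains to show that the pairs with $\omega$ long, $\omega'$
active and $z\in I'$ have probability $o(r)$.

First consider the pairs with $|\Delta'|\le\gamma^2X(z)$, and fix
$\omega$. The endpoint $a'$ or $b'$ of $I'$ is within $\gamma^2X(z)$ of
$z$. This has probability at most $4\gamma^2X(z)\le4\gamma|\Delta|$.

For the remaining pairs, fix $\omega'$. Then $z$ lies in the set of
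$\tau\in I'$ with $X(\tau)<|\Delta'|/\gamma^2$. Cover this set by finitely
many intervals $[\tau-X(\tau),\tau+X(\tau)]$ centered in it, with no point
covered more than twice. Their total length is $O(|\Delta'|/\gamma^2)$. By
\eqref{EQ:LIGHT} and Markov's inequality, the probability that $\omega$ is
long and $z$ lies in a given one of them is at most
$4\gamma^4X(\tau)^2/(\gamma X(\tau)/2)=8\gamma^3X(\tau)$. The sum of these
bounds is $O(\gamma|\Delta'|)$.

By \eqref{EQ:ACTIVE}, both kinds of pairs have probability $O(\gamma r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:PFX}]
Multiply the identities of Lemma \ref{LEM:LIN} by $w_k$ and add them.
Since $\sum|w_k|\le1$,
\[
\delta\ge\bE\sum_i\sigma_i^*\,y_i(p)\cdot\Delta-o(r).
\]
If $|\Delta|\le\gamma$, then by (S2) the sum differs from
$\tilde\psi(\hat p)-\tilde\psi(p)$ by at most $5\eps|\Delta|$. (The bound
applies along every segment, because the $\tilde\sigma_iy_i$ are
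continuous.) If $|\Delta|>\gamma$, then the sum is $0$, and
$|\tilde\psi(\hat p)-\tilde\psi(p)|\le2\gamma^2\le2\gamma|\Delta|$. Both
quantities vanish unless $\omega$ is active. By \eqref{EQ:ACTIVE} and
\eqref{EQ:FLUX},
\[
\delta\ge\int\tilde\psi\,d(\mu_n-\mu)-5C_U\eps r-o(r)
=r\int\nabla\tilde\psi\cdot j_n\,dp-5C_U\eps r-o(r).
\]
By (S2), Lemma \ref{LEM:REP}(b), (R2) and (R3), the last integral tends to
$\langle V^0,Y\rangle\ge\kappa_U-\eps$. Let $\eps\to0$ and then
$U\uparrow T$. Lemma \ref{LEM:KAPPA} gives
$\liminf\delta_\square(G_n^{\rm pfx},W^{\rm pfx})/r\ge\kappa_{\rm pfx}$,
which matches \eqref{EQ:UP}. For the edit distance we have already seen
the upper bound, and $\delta_1\ge\delta_\square$.
\end{proof}

\section{Convergence to a prescribed function}

Call a sequence $(G_n)$ {\it growing} if $V(G_n)=\{1,\dots,n\}$ and
$G_n\subseteq G_{n+1}$. For $W$ monotone decreasing in each variable, a
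growth rule is given in \cite{BCLSV} whose decisions are all independent,
and for which $W_{G_n}\to W$ in the cut norm without relabeling. Growth
only compares values of $W$ on the same ray from the origin, and this is
the only restriction.

\begin{theorem}\label{THM:PRESC}
For $W\in\WW_0$ the following are equivalent.

\smallskip
{\rm(a)} There is a growing sequence with $W_{G_n}\to W$ in the weak*
topology.

\smallskip
{\rm(b)} For every $0<\lambda<1$, we have
$W(\lambda x,\lambda y)\ge W(x,y)$ almost everywhere.

\smallskip
{\rm(c)} There is a growth rule with independent decisions for which
$\|W_{G_n}-W\|_\square\to0$ with probability $1$.
\end{theorem}

\begin{proof}
Clearly (c) implies (a). Assume (a), and let $m=\lfloor\lambda n\rfloor$.
Since $G_m\subseteq G_n$, we have $W_{G_n}(mx/n,my/n)\ge W_{G_m}(x,y)$.
Integrate against a nonnegative continuous function with compact support
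in $(0,1)^2$, and let $n\to\infty$. This gives (b).

Assume (b). We use the rule of \cite{BCLSV}, with the values of $W$
replaced by the averages
\[
p_{ij}^{(n)}=\int_{i-1}^i\int_{j-1}^jW(x/n,y/n)\,dy\,dx .
\]
By (b), these are nondecreasing in $n$. At step $n$, join the new node to
$i$ with probability $p_{in}^{(n)}$. Join each nonadjacent pair $i,j<n$
with probability $(p_{ij}^{(n)}-p_{ij}^{(n-1)})/(1-p_{ij}^{(n-1)})$. Then
$G_n$ has independent edges with probabilities $p_{ij}^{(n)}$. Thus
$\|P_n-W\|_1\to0$, and $\|W_{G_n}-P_n\|_\square=O(n^{-1/2})$ with
probability $1$.
\end{proof}

For example, $|x-y|/\max(x,y)$ satisfies (b) but is not monotone. For
monotone functions we also get the rate, without any smoothness.

\begin{prop}
Let $W\in\WW_0$ be monotone decreasing in each variable, and let $G_n$ be
grown as above. If $W$ is $0$-$1$ valued almost everywhere, then
$\delta_1(G_n,W)=O(1/n)$. Otherwise
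$\delta_\square(G_n,W)=\Theta(n^{-1/2})$ with probability $1$, and no
sequence of graphs on $n$ nodes converges to $W$ at a faster order.
\end{prop}

\begin{proof}
The oscillations of $W$ on the $n^2$ pixels add up to at most $2n$, since
they telescope along each diagonal. In the first case it follows that
$W_{G_n}=W$ almost everywhere outside $O(n)$ pixels. In the second case
$\|P_n-W\|_1=O(1/n)$ gives the upper bound, and Lemma \ref{LEM:LOW} gives
the lower bound.
\end{proof}

The estimate $\|P_n-W\|_1=O(1/n)$ holds for the original rule of
\cite{BCLSV} as well. So if $W$ is also Lipschitz and $d'<0$ almost
everywhere, Theorem \ref{THM:IND} gives the exact asymptotics for both
rules.

\begin{thebibliography}{99}

\bibitem{AKT} M.~Ajtai, J.~Koml\'os and G.~Tusn\'ady: On optimal
matchings, {\it Combinatorica} {\bf 4} (1984), 259--264.

\bibitem{AST} L.~Ambrosio, F.~Stra and D.~Trevisan: A PDE approach to a
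2-dimensional matching problem, {\it Probab. Theory Related Fields}
{\bf 173} (2019), 433--477.

\bibitem{AGGT} V.~Armegioiu, M.~Goldman, F.~Grotto and D.~Trevisan: Exact
asymptotics for the 2D Euclidean random matching problem, preprint (2026),
arXiv:2609.08717.

\bibitem{BK} \'A.~Backhausz and D.~Kunszenti-Kov\'acs: On the dense
preferential attachment graph models and their graphon induced
counterpart, {\it J. Appl. Probab.} {\bf 56} (2019); arXiv:1701.06760.

\bibitem{BCLSV} C.~Borgs, J.~Chayes, L.~Lov\'asz, V.~S\'os and
K.~Vesztergombi: Limits of randomly grown graph sequences, {\it European
J. Combin.} {\bf 32} (2011), 985--999.

\bibitem{Cha} S.~Chatterjee: A simple invariance theorem, preprint (2005),
arXiv:math/0508213.

\bibitem{CHI} H.-B.~Chen, F.-H.~Ho and V.~Issa: A formula for the free
energy of non-convex vector spin glasses, preprint (2026),
arXiv:2610.18744.

\bibitem{DHJ} P.~Diaconis, S.~Holmes and S.~Janson: Interval graph limits,
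{\it Ann. Comb.} {\bf 17} (2013), 27--52.

\bibitem{Ho} F.-H.~Ho: Convergence of the free energy of vector spin
glasses with non-convex interactions, preprint (2026), arXiv:2609.39307.

\bibitem{Jan} S.~Janson: {\it Graphons, cut norm and distance, couplings
and rearrangements}, NYJM Monographs {\bf 4} (2013); arXiv:1009.2376.

\bibitem{JS} S.~Janson and S.~Severini: An example of graph limits of
growing sequences of random graphs, arXiv:1206.4586.

\bibitem{KV} O.~Klopp and N.~Verzelen: Optimal graphon estimation in cut
distance, {\it Probab. Theory Related Fields} {\bf 174} (2019);
arXiv:1703.05101.

\bibitem{Lov} L.~Lov\'asz: {\it Large networks and graph limits}, Amer.
Math. Soc. Colloq. Publ. {\bf 60} (2012).

\bibitem{Mu} S.~M\"uller: A sharp version of Zhang's theorem on truncating
sequences of gradients, {\it Trans. Amer. Math. Soc.} {\bf 351} (1999),
4585--4597.

\end{thebibliography}

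\end{document}
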